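\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\uHz}{\mu\mathrm{Hz}}

\begin{document}

\title{Optimal Sensitivity of a Gravitational Wave Timing Array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational wave timing array searches for a wave of low frequency $f_m$ through the delays it imprints on higher-frequency gravitational waves, the carriers.
We determine how sensitive such an array can be.
For $N$ Galactic binaries at unknown distances, we show that a single coherent test is asymptotically optimal.
Relative to the original proposal, the threshold for a slowly evolving source improves from $N^{-1/4}$ to $N^{-1/2}$, and the generic low-frequency amplitude error improves from $f_m^{-3}$ to $f_m^{-2}$.
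We derive a sum rule that fixes the timing information of any carrier population from its energy density and the detector noise.
It sets a floor on the detectable amplitude for every statistic, including those that use unresolved sources.
For inspiraling carriers in flat noise, upper and lower bounds give a threshold proportional to $f_m^{7/8}$.
Neutron star binaries in DECIGO reach strains of a few times $10^{-9}$ or better near $1~\uHz$.
No analysis of DECIGO's neutron star and stellar black hole inspirals can go below $2.7\times10^{-11}(f_m/\uHz)^{7/8}$, so these carriers cannot compete with pulsar timing at nanohertz frequencies.
\end{abstract}

\maketitle

\section{Introduction}

Pulsar timing arrays are most sensitive to gravitational waves near $10^{-8}$~Hz, and LISA will operate above about $10^{-4}$~Hz~\cite{LISA}.
Proposals for the interval between them include a dedicated interferometer~\cite{muAres}, high-cadence pulsar timing~\cite{Perera,Sheridan}, astrometry~\cite{Wang,Mentasti}, and orbital resonances~\cite{BlasJenkins}.

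Bustamante-Rosell, Meyers, Pearson, Trendafilova, and Zimmerman~\cite{GWTA} proposed a method that needs no new hardware.
Their gravitational wave timing array treats the signals of Galactic binaries in LISA as clocks, called carriers, whose phases are modulated by a wave of much lower frequency $f_m$.
They found a strain threshold of order $10^{-7}$ at $1~\uHz$.
Their Fisher error on the amplitude grows as $f_m^{-3}$ at low frequency.
When the modulating source evolves slowly, their threshold falls only as $N^{-1/4}$ with the number of carriers, and it is best when just ten binaries of their catalog are kept.

Stegmann and Vermeulen~\cite{SV} later proposed adding the cross-spectra of quasi-monochromatic carriers coherently.
They suggested, as an order-of-magnitude estimate, that neutron star binaries in DECIGO could make the method competitive with pulsar timing.
Related modulations have been studied for carriers close to a massive black hole binary~\cite{Imprints}, for ultralight dark matter~\cite{BGV}, and for waves near $10^{-12}$~Hz~\cite{SetoCooray}.
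These studies forecast the reach of particular methods.
To our knowledge, the best sensitivity available to an array has not been established.

Here we establish it in three steps.
First, we give a threshold that a coherent test attains for any $N$ and unknown carrier distances, and we prove that the test is optimal for large arrays.
This improves both scalings of Ref.~\cite{GWTA} within the same signal model.
Second, we show that the energy density of the carriers fixes their total timing information, and we turn this sum rule into a floor for all statistics.
Third, we treat inspiraling carriers, which lose much of their information to the waveform fit.
We bound what remains from both sides and obtain an $f_m^{7/8}$ law.

Several tools are borrowed.
The coherent test is the Earth-term $\mathcal F$-statistic of pulsar timing~\cite{BabakSesana,Ellis}.
Transmission functions and the $f_m^{-2}$ slope are also familiar there~\cite{Blandford,Moore,Hazboun}.
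Projecting out the parameter errors of many binaries follows Ref.~\cite{CutlerHarms}, and the second-moment and relative-entropy inequalities are standard~\cite{Ingster,CoverThomas}.

Section~\ref{sec:delay} sets up the signal for a general carrier.
Section~\ref{sec:sens} presents the thresholds and bounds, and Sec.~\ref{sec:apply} evaluates them for LISA and DECIGO.
Section~\ref{sec:disc} discusses their scope.
The longer derivations are in the appendices.

\section{Delay of a general carrier by a background wave}
\label{sec:delay}

\subsection{The modulating wave}

We set $G=c=1$ and $\omega_m=2\pi f_m$.
At the detector, the modulating wave has polarizations
\begin{align}
h_+&=A_m a_+\cos(\omega_m t-\alpha_m)\,,\notag\\
h_\times&=A_m a_\times\sin(\omega_m t-\alpha_m)\,,
\end{align}
where $a_+=(1+\cos^2\iota)/2$ and $a_\times=\cos\iota$ for a source of inclination $\iota$.
In geometric optics a carrier acquires the same redshift as a pulsar signal~\cite{GWTA}.
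The redshift does not depend on the carrier frequency, so any waveform $h_i(t)$ becomes $h_i(t-\tau_i(t))$, where $\tau_i$ is the time integral of the redshift:
\begin{align}
\tau_i(t)=\frac{A_mF_i}{2\omega_m}\big[&\sin(\omega_m t-\alpha_m-\beta_i)\notag\\
&+\kappa_i\sin(\omega_i' t-\chi_i)\big]\,.
\label{eq:delay}
\end{align}
Let $(\theta_i,\phi_i)$ be the direction to the carrier, measured from the propagation direction and polarization axis of the modulating wave.
Then
\begin{align}
F_ie^{i\beta_i}=(1-\cos\theta_i)(a_+\cos2\phi_i+ia_\times\sin2\phi_i)\,.
\label{eq:F}
\end{align}
Averaging over the direction and polarization angle of the wave gives $\langle F^2\rangle=\frac23(a_+^2+a_\times^2)\le\frac43$ for every carrier.

The first term in Eq.~\eqref{eq:delay} is the local term.
The second is the carrier term, the analog of the pulsar term.
Its phase $\chi_i$ depends on a distance that is uncertain by many wavelengths.
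The slow-evolution case of Ref.~\cite{GWTA} has $\kappa_i=1$ and $\omega_i'=\omega_m$.
The fast-evolution case drops the carrier term, so $\kappa_i=0$.

\subsection{Timing weight of a carrier}

We use two sets of assumptions.

(i) The noise is Gaussian with a known spectrum.
We work to leading order in the ratios of $f_m$, the inverse observing time $1/T$, and the evolution rates of a carrier to its frequency $f_i(t)$.
The initial phases of the carriers and the $\chi_i$ are independent and uniformly distributed.

(ii) The carriers are resolved and mutually orthogonal, and the signal is linear in $A_m$ and in the errors of the carrier parameters.

Together these are the approximations of Ref.~\cite{GWTA}, extended to general waveforms.
The thresholds that we show to be attainable use both sets.
The floor of Sec.~\ref{sec:sum} uses only (i).

Write carrier $i$ in channel $c$ as $\mathrm{Re}[b_c(t)e^{i\Phi(t)}]$, and let $P_c$ be the one-sided noise spectrum of that channel.
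Under (i), its squared signal-to-noise ratio (SNR) accumulates at the rate $\dd\rho_i^2/\dd t=\sum_c|b_c|^2/P_c(f_i)$.
A delay $\tau(t)$ multiplies each $b_c$ by $e^{-2\pi if_i\tau}$.
To first order, the resulting change $\delta h_i[\tau]$ has the noise-weighted norm
\begin{align}
\|\delta h_i[\tau]\|^2=\int w_i\,\tau^2\,\dd t\,,\qquad
w_i=(2\pi f_i)^2\frac{\dd\rho_i^2}{\dd t}\,.
\label{eq:weight}
\end{align}
Beyond first order the integral is an upper bound, because $|e^{i\varphi}-1|\le|\varphi|$.
We call $w_i(t)$ the timing weight.
A pulsar timed with error $\sigma$ at intervals $\Delta t$ has weight $1/(\sigma^2\Delta t)$.

\subsection{Fitting the carrier parameters}

Let $V_i$ be the span of the derivatives of $h_i$ with respect to its $n$ parameters.
The squared SNR of a delay that survives the fit is
\begin{align}
Q_i[\tau]=\min_{v\in V_i}\|\delta h_i[\tau]-v\|^2\,.
\end{align}
We define the information of a carrier and the postfit weight of the array by
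\begin{align}
\I_i(f_m)&=Q_i[\cos\omega_mt]+Q_i[\sin\omega_mt]\,,\notag\\
\W(f_m)&=\frac1T\sum_i\I_i(f_m)\,.
\label{eq:W}
\end{align}
For a population of carriers, $\W$ denotes the ensemble mean.

After the fit, the local terms of all carriers add up to $A_m(e_1\cos\alpha_m+e_2\sin\alpha_m)$, with two known templates $e_1$ and $e_2$.
Their squared SNR is
\begin{align}
s=A_m^2\,\hat a^{\top}\Gamma\hat a\,,\qquad \Gamma_{ab}=\langle e_a|e_b\rangle\,,
\end{align}
where $\hat a=(\cos\alpha_m,\sin\alpha_m)$.
Its average over the phase, direction, and polarization angle of the modulating wave is
\begin{align}
\bar s=\frac{A_m^2\langle F^2\rangle\,T\,\W(f_m)}{8\omega_m^2}\,.
\label{eq:sbar}
\end{align}
For a face-on source and a large isotropic array, $s=\bar s$.

\section{Optimal Sensitivity of the Array}
\label{sec:sens}

As in Ref.~\cite{GWTA}, we fix the frequency, direction, inclination, and polarization angle of the modulating wave and leave $\alpha_m$ unknown.
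A test must have false-alarm probability at most $p<1/2$ for all values of the carrier parameters.
Numerical values use $p=1.35\times10^{-3}$, the one-sided $3\sigma$ level.

\subsection{Coherent test with unknown distances}
\label{sec:test}

Let $X_a$ be the inner product of $e_a$ with the data after the carriers are subtracted.
With no modulation, $X^\top\Gamma^{-1}X$ is a $\chi^2$ variable with two degrees of freedom.
The test
\begin{align}
X^\top\Gamma^{-1}X>s_p\equiv2\ln(1/p)\simeq13.2
\label{eq:test}
\end{align}
therefore has false-alarm probability $p$.
It makes no use of the carrier terms.
Appendix~\ref{app:test} proves two facts about its detection probability $P_{\rm det}$, averaged over the $\chi_i$.

First, the carrier terms cannot spoil it.
For every $N$, $\kappa_i$, and $\omega_i'$,
\begin{align}
s\ge s_p\quad\Longrightarrow\quad P_{\rm det}\ge\tfrac12\,.
\label{eq:attain}
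\end{align}

Second, no test gains from the carrier terms in a large array.
Let $q_i$ be the postfit squared SNR of the $i$th carrier term, averaged over $\chi_i$, and define
\begin{align}
\epsilon=\frac12\Big[\exp\Big(\frac12\sum_iq_i^2\Big)-1\Big]^{1/2}\,.
\label{eq:eps}
\end{align}
Let $P_2(s)$ be the probability that a $\chi^2$ variable with two degrees of freedom and noncentrality $s$ exceeds $s_p$.
Then
\begin{align}
P_{\rm det}&\ge P_2(s)-\epsilon&&\text{for the test \eqref{eq:test}}\,,\notag\\
\inf P_{\rm det}&\le P_2(s)+\epsilon&&\text{for every test}\,.
\label{eq:optimal}
\end{align}
The infimum runs over $\alpha_m$ and the carrier parameters at fixed $s$, and $\epsilon$ is evaluated at the largest $A_m$ that gives this $s$.

If $\sum_iq_i$ stays bounded and is shared among ever more carriers, so that $\max_iq_i\to0$, then $\epsilon\to0$.
In this limit the test~\eqref{eq:test} has the highest detection probability that any test can guarantee.

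\subsection{Monochromatic carriers}
\label{sec:mono}

Consider the model of Ref.~\cite{GWTA}, in which each binary has an unknown amplitude, phase, frequency, and frequency derivative.
The weight $w_i$ is constant, and the fit removes a quadratic polynomial from the delay.
With $x=\pi f_mT$, the mean squares of $\sin\omega_mt$ and $\cos\omega_mt$ after the fit are (Appendix~\ref{app:trans})
\begin{align}
\Tr_s&=\frac12-\frac{\sin2x}{4x}-3j_1^2(x)\,,\notag\\
\Tr_c&=\frac12+\frac{\sin2x}{4x}-j_0^2(x)-5j_2^2(x)\,,
\label{eq:trans}
\end{align}
where the $j_\ell$ are spherical Bessel functions.
Both tend to $1/2$ at large $x$.
At small $x$, $\Tr_s\simeq x^6/1575$ and $\Tr_c\simeq x^8/99225$.

Define $\Tr_\pm=\Tr_s\pm\Tr_c$ and
\begin{align}
B_i=(\rho_iF_if_i)^2,\quad B=\sum_iB_i,\quad Z=\sum_i\frac{B_i}{B}e^{2i\beta_i}.
\end{align}
With $\delta_i=\alpha_m+\beta_i$, Eqs.~\eqref{eq:delay} and \eqref{eq:weight} give
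\begin{align}
\hat a^\top\Gamma\hat a&=\frac1{4f_m^2}\sum_iB_i(\Tr_s\cos^2\delta_i+\Tr_c\sin^2\delta_i)\notag\\
&=\frac{B}{8f_m^2}\big[\Tr_++\Tr_-\,\mathrm{Re}(Ze^{2i\alpha_m})\big]\,.
\label{eq:Gamma}
\end{align}
By Eq.~\eqref{eq:attain}, a wave of any phase is detected at least half the time once its amplitude reaches
\begin{align}
A_{m,\rm th}=f_m\left[\frac{8s_p}{B(\Tr_+-|Z\Tr_-|)}\right]^{1/2}.
\label{eq:Ath}
\end{align}
This one threshold covers both slow and fast evolution.

For $f_mT\gg1$ it becomes $A_{m,\rm th}^2\simeq106f_m^2/B$, so $A_{m,\rm th}\propto N^{-1/2}$ for similar binaries.
In the slow case $q_i=sB_i/B$, and $\epsilon$ vanishes as $N^{-1/2}$.
The slow-evolution threshold of Ref.~\cite{GWTA}, which we mark with a superscript $(0)$, is
\begin{align}
\big[A^{(0)}_{m,\rm th}\big]^2=\big(20+12\sqrt{2N+1}\big)\frac{f_m^2}{B}
\label{eq:oldslow}
\end{align}
at the same significance.
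Its $N^{-1/4}$ scaling comes from fitting a separate modulation to each binary, which discards the coherence of the local terms.

A similar loss affects the fast case.
Inverting Eq.~\eqref{eq:Gamma} gives the variance of $A_m$ marginalized over $\alpha_m$,
\begin{align}
\Sigma=\hat a^\top\Gamma^{-1}\hat a=\frac{8f_m^2}{B}\,
\frac{\Tr_+-\Tr_-\,\mathrm{Re}(Ze^{2i\alpha_m})}{\Tr_+^2-|Z|^2\Tr_-^2}\,.
\label{eq:Sigma}
\end{align}
Appendix~\ref{app:trans} shows that the closed form reported in Ref.~\cite{GWTA} is equivalent to
\begin{align}
\frac1{\Sigma^{(0)}}=\sum_i\frac{B_i}{4f_m^2}
\left[\frac{\cos^2\delta_i}{\Tr_s}+\frac{\sin^2\delta_i}{\Tr_c}\right]^{-1}.
\label{eq:oldfast}
\end{align}
This is the result of marginalizing $\alpha_m$ separately for each binary, and $\Sigma\le\Sigma^{(0)}$ always.
For $|Z|<1$ and $x\ll1$, Eq.~\eqref{eq:Sigma} reduces to
\begin{align}
\Sigma\simeq\frac{12600}{B(\pi T)^6f_m^4}\,
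\frac{1-\mathrm{Re}(Ze^{2i\alpha_m})}{1-|Z|^2}\,,
\label{eq:lowf}
\end{align}
whereas $\Sigma^{(0)}\propto f_m^{-6}$ for generic phases.
The amplitude error thus improves from $f_m^{-3}$ to $f_m^{-2}$.

At low frequency each binary measures only one quadrature of the wave well, but binaries with different $\beta_i$ measure different quadratures.
The gain is absent only when all $\beta_i$ agree modulo $\pi$, as they do for an exactly edge-on source.
For a large isotropic array, Eq.~\eqref{eq:F} gives $Z=(a_+^2-a_\times^2)/(a_+^2+a_\times^2)$.

\subsection{Sum rule and a floor for all statistics}
\label{sec:sum}

We now allow any population of carriers.
Define the network sensitivity $S_n(f)$ by
\begin{align}
\frac{\dd\rho_i^2}{\dd t}=\frac{2\,\overline{h_{i+}^2+h_{i\times}^2}}{S_n(f_i)}\,,
\label{eq:Sn}
\end{align}
where the bar is a cycle average and $1/S_n$ is averaged over the directions and polarizations of the incident flux.
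The energy density of a carrier at the detector is $\varrho_i=(2\pi f_i)^2\,\overline{h_{i+}^2+h_{i\times}^2}/16\pi$.
Comparison with Eq.~\eqref{eq:weight} gives $w_i=32\pi\varrho_i/S_n$.

The population has energy density $3H_0^2\Omega(f)/8\pi$ per unit $\ln f$.
Its total weight therefore obeys the sum rule
\begin{align}
\W_0\equiv\Big\langle\sum_iw_i\Big\rangle=12H_0^2\int\frac{\Omega(f)}{S_n(f)}\,\dd\ln f\,.
\label{eq:sumrule}
\end{align}
The number, masses, and distances of the carriers enter only through $\Omega(f)$.
Fitting cannot add information, so $\W\le\W_0$.
Resolved monochromatic carriers have $\W=\Tr_+\W_0$ and saturate this bound for $f_mT\gg1$.

The modulating wave carries a fraction $\Omega_m=\omega_m^2A_m^2\langle F^2\rangle/8H_0^2$ of the critical density.
Equation~\eqref{eq:sbar} can then be written $\bar s=H_0^2T\Omega_m\W/\omega_m^4$, for any polarization.

Suppose that $\kappa_i\le\kappa$ and $\omega_i'=\omega_m$, which covers both cases of Ref.~\cite{GWTA}.
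Appendix~\ref{app:floor} shows that a test can detect the wave with probability $1/2$, averaged over all phases and over the direction and polarization angle of the wave, only if
\begin{align}
(1+\kappa^2)\frac{H_0^2T\,\Omega_m\W_0}{\omega_m^4}\ \ge\ \ln\frac1{4p(1-p)}\simeq5.22\,.
\label{eq:floor}
\end{align}
This floor does not use assumption (ii).
The carriers may be faint or overlapping, and the test may be any function of the data.
A confusion foreground can be counted among the carriers, in which case it is left out of $S_n$.
For a stochastic modulating background, the left side is summed over its component waves.

\subsection{Inspiraling carriers}
\label{sec:chirp}

A circular binary with redshifted chirp mass $\Mc$ emits at frequency
\begin{align}
f(u)=\frac1\pi\left(\frac5{256u}\right)^{3/8}\Mc^{-5/8}
\label{eq:fu}
\end{align}
a time $u$ before merger, at leading post-Newtonian order.
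A population with a steady merger rate has $\Omega\propto f^{2/3}$~\cite{Phinney}.
In flat noise the sum rule is then dominated by the last part of each inspiral.
That part is too brief to sample a slow modulation, and the fit absorbs its delay into the merger time.

Shifting the merger time $t_c$ turns any delay into $\tau(t)-\tau(t_c)$.
Applying this shift to both quadratures in Eq.~\eqref{eq:W} gives $\I_i\le\int4w_i\sin^2(\omega_mu/2)\,\dd t$, and hence
\begin{align}
\W(f_m)\le48H_0^2\int\frac{\Omega(f)}{S_n(f)}\sin^2\frac{\omega_mu(f)}2\,\dd\ln f\,.
\label{eq:upperint}
\end{align}
We write the bounds for one value of $\Mc$; contributions from different masses add.

The relevant carrier frequency is the one emitted one modulation period before merger,
\begin{align}
f_*\equiv f(1/f_m)=0.85~\mathrm{Hz}\left(\frac{f_m}{\uHz}\right)^{3/8}\left(\frac{\Mc}{M_\odot}\right)^{-5/8}.
\end{align}
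If $S_n\ge S_0$ at all frequencies, Eq.~\eqref{eq:upperint} yields (Appendix~\ref{app:chirp})
\begin{align}
\W(f_m)&\le\W_*(f_m)\equiv K\,\frac{H_0^2\,\Omega(f_*)}{S_0}\,,
\label{eq:upper}\\
K&=36(2\pi)^{1/4}\,\Gamma(\tfrac34)\cos\frac\pi8\simeq64.5\,,\notag
\end{align}
where $\Gamma(\frac34)$ is the gamma function.
The floor~\eqref{eq:floor} holds with $\W_*$ in place of $\W_0$, again without assumption (ii).
The constant $K$ is sharp: it is approached in a wide band of flat noise when the fit is to finitely many post-Newtonian powers.

For a lower bound we must control the loss to all $n$ parameters at once.
Appendix~\ref{app:loss} shows that, for any waveform model, any band of modulating frequencies of width $\Delta f$, and any constant $w_0>0$,
\begin{align}
\frac1{\Delta f}\int_{\rm band}\I_i\,\dd f_m\ \ge\ \int\min(w_i,w_0)\,\dd t-\frac{n\,w_0}{2\Delta f}\,.
\label{eq:loss}
\end{align}
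With the best choice of $w_0$, this says that the fit costs on average no more than deleting the most informative time $n/2\Delta f$ from each carrier.

Now let the detector response be constant in time, and let $S_n\le S_1$ at the frequencies emitted during $u_1<u<U$, with $U<T$.
The average of $\W$ over the octave $[f_m,2f_m]$ then satisfies (Appendix~\ref{app:chirp})
\begin{align}
\langle\W\rangle_{\rm oct}\ge{}&18\,\frac{H_0^2\,\Omega(f_*)}{S_1}\left(1-\frac UT\right)\notag\\
&\times\left[\Big(\frac n2+f_mu_1\Big)^{-1/4}-(f_mU)^{-1/4}\right].
\label{eq:lower}
\end{align}
For $n/U\ll f_m\ll1/u_1$, both bounds scale as $\Omega(f_*)\propto f_m^{1/4}$.
Equation~\eqref{eq:sbar} then gives, octave by octave,
\begin{align}
A_{m,\rm th}\propto\frac{f_m}{H_0}\left[\frac{S_n}{T\,\Omega(f_*)}\right]^{1/2}\propto f_m^{7/8}\,.
\label{eq:law}
\end{align}
For $S_1=S_0$, $U\ll T$, and $n=12$, the two bounds on $\langle\W\rangle_{\rm oct}$ fix the coefficient to within a factor of $2.5$ in this limit.

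\section{Arrays Built from LISA and DECIGO Sources}
\label{sec:apply}

All numbers in this section come from inserting published inputs into the formulas above, with $T=4$~yr and $H_0=2.2\times10^{-18}~\mathrm{s}^{-1}$.

\subsection{Galactic binaries in LISA}

For slow evolution and $f_mT\gg1$, an array of $10^4$ equally informative binaries has a threshold $4.0$ times lower than Eq.~\eqref{eq:oldslow}.
The mock catalog of Ref.~\cite{GWTA} is uneven, and there Eq.~\eqref{eq:oldslow} is smallest for the ten best binaries.
If they contribute $B_{10}$ to $B$, the gain from Eq.~\eqref{eq:Ath} is $0.84(B/B_{10})^{1/2}$.
These ten are reported to supply about $40\%$ of the constraining power on $A_m$.
The gain is $2.1$ if that fraction refers to the threshold and $1.3$ if it refers to $B$.

For fast evolution, take a face-on source and phases $\beta_i$ spread uniformly over many binaries.
Then $Z=0$, and averaging Eq.~\eqref{eq:oldfast} over $\delta_i$ gives
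\begin{align}
\frac{\Sigma^{(0)}}{\Sigma}=\frac{\Tr_s+\Tr_c}{2\sqrt{\Tr_s\Tr_c}}\simeq\frac{\sqrt{63}}{2x}\qquad(x\ll1)\,.
\label{eq:ratio}
\end{align}
The variance is ten times smaller at $1$~nHz.
For $f_mT\gg1$ the two variances agree, so the fast-evolution result of Ref.~\cite{GWTA} is already optimal in that regime.

\subsection{Inspirals in DECIGO}

We use the noise fit of Ref.~\cite{YagiSeto} with the eight-interferometer network of Ref.~\cite{Yamamoto}.
Each interferometer has a noise floor of $7.05\times10^{-48}~\mathrm{Hz}^{-1}$ and an averaged response of $3/20$.
In the convention of Eq.~\eqref{eq:Sn}, this gives $S_0=5.9\times10^{-48}~\mathrm{Hz}^{-1}$, with $S_n\le S_1=2S_0$ between $0.17$ and $7$~Hz.
The predicted backgrounds at $25$~Hz are $2.3^{+4.1}_{-1.8}\times10^{-11}$ for neutron star binaries and $6.3^{+5.0}_{-2.2}\times10^{-10}$ for all neutron star and stellar black hole binaries~\cite{LVK}.

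For an attainable sensitivity, we keep only the neutron star binaries, at the central value.
We represent them by $\Mc=2.4M_\odot$, typical of redshift one, so that $U=1.7\times10^7$~s and $u_1\simeq840$~s.
We allow $n=12$ parameters per binary.
Equations~\eqref{eq:upper} and \eqref{eq:lower} give
\begin{align}
1.5&\le\langle\W\rangle_{\rm oct}/\mathrm{s}^{-3}\le100&&(1\text{--}2~\uHz)\,,\notag\\
4.9&\le\langle\W\rangle_{\rm oct}/\mathrm{s}^{-3}\le150&&(5\text{--}10~\uHz)\,.
\end{align}
For a face-on source and $\bar s=s_p$, the lower limits correspond to thresholds of $4\times10^{-9}$ and $2\times10^{-9}$ times $f_m/\uHz$, respectively.
These are more than an order of magnitude below the LISA threshold of Ref.~\cite{GWTA}, with the waveform fit included.

For the floor, we choose the inputs generously.
We take $\Omega(25~\mathrm{Hz})=1.2\times10^{-9}$, above the quoted range, and assume only that $\Mc\ge M_\odot$.
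We also ignore the rise of the noise at low and high frequency.
Equation~\eqref{eq:upper} gives
\begin{align}
\W_*\le6.7\times10^3\,(f_m/\uHz)^{1/4}~\mathrm{s}^{-3}\,.
\label{eq:Wdecigo}
\end{align}
With $\kappa=1$, detection by any statistic then requires
\begin{align}
A_m&\gtrsim2.7\times10^{-11}\,(f_m/\uHz)^{7/8}\,,\notag\\
\Omega_m&\gtrsim10^{3}\,(f_m/\uHz)^{15/4}\,.
\label{eq:decigofloor}
\end{align}
Above $0.16~\uHz$, a detectable wave would have to carry more than the critical density.

The reference pulsar array of Ref.~\cite{GWTA} has 36 pulsars timed to $100$~ns every two weeks, for a total weight of $3\times10^9~\mathrm{s}^{-3}$.
At $10$~nHz this exceeds Eq.~\eqref{eq:Wdecigo} by six orders of magnitude, or three in amplitude.
The floor also lies above existing limits.
At $6$~nHz it is $3\times10^{-13}$, about twenty times the sky-averaged NANOGrav limit $A_m=2h_0<1.6\times10^{-14}$~\cite{NANOGrav}.
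The suggestion that these carriers could rival pulsar timing~\cite{SV} is therefore not borne out for this population and detector.

\section{Discussion}
\label{sec:disc}

The sensitivity of a gravitational wave timing array is set by its postfit weight $\W(f_m)$.
A coherent test turns this weight into a threshold without any knowledge of the carrier distances, and for a large array no test does better.
The weight is in turn limited by the ratio of carrier energy density to detector noise.
For inspirals, the useful energy is that radiated roughly one modulation period or more before merger.

The attainable thresholds rest on the linear-signal approximation and neglect overlaps between carriers.
A search over $f_m$ and sky position would raise them, as would intrinsic phase noise in the carriers.
Equation~\eqref{eq:lower} is an octave average and permits narrow dips, such as the one at $1~\mathrm{yr}^{-1}$ from fitting sky positions.
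We have bracketed the DECIGO threshold without computing it exactly.
For the neutron star example the bracket spans a factor of five to eight in amplitude, and evaluating Eq.~\eqref{eq:W} on a catalog would close it.

The floor applies to the propagation delay of Eq.~\eqref{eq:delay}.
It does not constrain the direct response of the detector or resonant changes to a carrier's orbit.
It also leaves room for carriers so close to the modulating source that $\kappa\gg1$, as in Ref.~\cite{Imprints}.
Apart from these cases, a much better array needs long-lived carriers with a much larger $\Omega/S_n$.
The sum rule allows any candidate, such as continuous waves from spinning neutron stars, to be assessed from its energy spectrum alone.

\appendix

\section{Effect of the carrier terms on a test}
\label{app:test}

Subtract the carriers, whiten the data, and project orthogonally to $V=\bigoplus_iV_i$.
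Under (ii) the result is
\begin{align}
r=E+\sum_iC_i(\chi_i)+\nu\,.
\end{align}
Here $E$ is the sum of the local terms, $\|E\|^2=s$, and $\nu$ is unit white noise.
The carrier terms are $C_i(\chi)=c_{i1}\cos\chi+c_{i2}\sin\chi$, and they are orthogonal for different $i$.
The statistic in Eq.~\eqref{eq:test} is $\|y\|^2$, where $y$ is the projection of $r$ on the plane spanned by $e_1$ and $e_2$.

The map $\nu\to-\nu$, $\chi_i\to\chi_i+\pi$ preserves the distribution and reverses $r-E$.
The component of $r-E$ along $E$ is therefore positive with probability $1/2$.
When it is positive, $\|y\|>\|E\|=\sqrt s$.
This proves Eq.~\eqref{eq:attain}.

Next let $L$ be the likelihood ratio of $r$ with carrier terms, averaged over the $\chi_i$, to $r$ without them.
Let $\mathbb E_0$ be the expectation without carrier terms.
A Gaussian integral gives
\begin{align}
\mathbb E_0L^2=\prod_i\big\langle\exp\langle C_i(\chi)|C_i(\chi')\rangle\big\rangle_{\chi,\chi'}\,,
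\end{align}
where $\chi$ and $\chi'$ are independent and uniform.
The matrix $\langle c_{ia}|c_{ib}\rangle$ has eigenvalues $q_i\pm q_i'$ with $0\le q_i'\le q_i$.
After a shift of the origin of both phases that diagonalizes it, the exponent is
\begin{align}
q_i\cos(\chi-\chi')+q_i'\cos(\chi+\chi')\,.
\end{align}
The angles $\chi\mp\chi'$ are independent and uniform modulo $2\pi$.
The average is thus a product of modified Bessel functions, $I_0(q_i)I_0(q_i')$.
Since $I_0(q)\le e^{q^2/4}$, this product is at most $e^{q_i^2/2}$.
The carrier terms therefore change the probability of any event by at most
\begin{align}
\tfrac12\mathbb E_0|L-1|\le\tfrac12(\mathbb E_0L^2-1)^{1/2}\le\epsilon\,.
\label{eq:TV}
\end{align}
Without carrier terms, the test~\eqref{eq:test} has $P_{\rm det}=P_2(s)$.
This proves the first line of Eq.~\eqref{eq:optimal}.

For the second line, note that an infimum is at most any average.
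Give the parameter errors an isotropic Gaussian distribution on $V$.
The component of the signal in $V$ is bounded, so its effect on the data distribution tends to zero in total variation as the width of the Gaussian grows.
In that limit the data in $V$ act only as an independent random number, and it suffices to consider tests based on $r$.

Distribute $E$ uniformly on the circle $\|E\|^2=s$ in the template plane.
Without carrier terms, the likelihood ratio to pure noise is $e^{-s/2}I_0(\sqrt s\,\|y\|)$, which increases with $\|y\|$.
By the Neyman--Pearson lemma, no test has average detection probability above $P_2(s)$.
By Eq.~\eqref{eq:TV}, restoring the carrier terms adds at most $\epsilon$.

\section{Transmission functions for monochromatic carriers}
\label{app:trans}

Center the observation on $t=0$ and put $\eta=2t/T$.
The amplitude derivative of a carrier is orthogonal to every delay.
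The other three derivatives span the Legendre polynomials $P_\ell(\eta)$ with $\ell\le2$.
We use
\begin{align}
e^{i\omega_mt}=\sum_\ell(2\ell+1)\,i^\ell j_\ell(x)P_\ell(\eta)\,.
\end{align}
The $\ell$th term has mean square modulus $(2\ell+1)j_\ell^2$.
Odd $\ell$ belong to the sine and even $\ell$ to the cosine.
Subtracting the terms with $\ell\le2$ from the total mean squares $\frac12\mp\sin(2x)/4x$ gives Eq.~\eqref{eq:trans}.
The two residuals are orthogonal by parity, which gives Eq.~\eqref{eq:Gamma}.
The small-$x$ limits are $7j_3^2$ and $9j_4^2$, with $j_3\simeq x^3/105$ and $j_4\simeq x^4/945$.

Written out in full,
\begin{align}
4x^4\Tr_s={}&2(x^4-3x^2-3)-x(x^2-12)\sin2x\notag\\
&-6(x^2-1)\cos2x\,,\notag\\
2x^6\Tr_c={}&x^6-6x^4-15x^2-45\notag\\
&+(6x^4-75x^2+45)\cos2x\notag\\
&+\tfrac12x(x^4-60x^2+180)\sin2x\,.
\end{align}
Reference~\cite{GWTA} reports $1/\Sigma^{(0)}=\frac14(\pi T)^2\sum_iB_i\,g(x,\delta_i)$, with $g$ defined in its last appendix.
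The numerator of $g$ is the product of the two expressions above.
Collecting the terms in $1$, $\cos2x$, and $\sin2x$ shows that its denominator is $4x^{12}(\Tr_+-\Tr_-\cos2\delta)$.
Hence
\begin{align}
x^2g(x,\delta)=\left[\frac{\cos^2\delta}{\Tr_s}+\frac{\sin^2\delta}{\Tr_c}\right]^{-1},
\end{align}
which proves Eq.~\eqref{eq:oldfast}.
The average of this expression over $\delta$ is $\sqrt{\Tr_s\Tr_c}$, which gives Eq.~\eqref{eq:ratio}.

Finally, write $\Gamma=\sum_i\Gamma_i$ as a sum over binaries.
Let $a_\lambda=\hat a+\lambda\hat a_\perp$, where $\hat a_\perp$ is a unit vector orthogonal to $\hat a$.
Each term of Eq.~\eqref{eq:oldfast} is the reciprocal of Eq.~\eqref{eq:Sigma} for a single binary, so
\begin{align}
\frac1\Sigma=\min_\lambda\sum_ia_\lambda^\top\Gamma_ia_\lambda
\ge\sum_i\min_\lambda a_\lambda^\top\Gamma_ia_\lambda=\frac1{\Sigma^{(0)}}\,.
\end{align}

\section{Derivation of the floor}
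\label{app:floor}

Let $\vartheta$ collect the parameters of every carrier, resolved or not, together with the $\chi_i$ and the phase and angles of the modulating wave.
Let $h^{(1)}_\vartheta$ be the modulated signal.
For each $\vartheta$, choose an unmodulated signal $h^{(0)}_\vartheta$, whose carrier parameters may differ from those in $\vartheta$.
Adding noise defines two joint distributions of $\vartheta$ and the data.
Their relative entropy is
\begin{align}
D=\tfrac12\big\langle\|h^{(1)}_\vartheta-h^{(0)}_\vartheta\|^2\big\rangle_\vartheta\,.
\end{align}
Suppose a test reports a detection with probability at least $1/2$ in the first distribution.
In the second it does so with probability at most $p$.
Relative entropy cannot increase when the data are reduced to the outcome of the test~\cite{CoverThomas}, so
\begin{align}
D\ge\frac12\ln\frac1{2p}+\frac12\ln\frac1{2(1-p)}=\frac12\ln\frac1{4p(1-p)}\,.
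\label{eq:KL}
\end{align}

The difference $h^{(1)}_\vartheta-h^{(0)}_\vartheta$ is a sum over carriers.
Each term has zero mean over the initial phase of its carrier, and these phases are independent.
All cross terms in $D$ therefore vanish, even between overlapping carriers.

First choose $h^{(0)}_\vartheta$ with unchanged carrier parameters.
Averaging Eq.~\eqref{eq:delay} gives
\begin{align}
\langle\tau_i^2\rangle\le(1+\kappa^2)\frac{A_m^2\langle F^2\rangle}{8\omega_m^2}
=(1+\kappa^2)\frac{H_0^2\Omega_m}{\omega_m^4}\,.
\end{align}
By Eqs.~\eqref{eq:weight} and \eqref{eq:sumrule}, $2D$ is at most $T\W_0$ times the right side.
With Eq.~\eqref{eq:KL}, this proves Eq.~\eqref{eq:floor}.

For inspirals, choose instead the merger times $t_c+\tau_i(t_c)$ in $h^{(0)}_\vartheta$.
The relative delay is then $\tau_i(t)-\tau_i(t_c)$, with mean square $4\sin^2(\omega_mu/2)\langle\tau_i^2\rangle$.
This replaces $\W_0$ by the right side of Eq.~\eqref{eq:upperint}, which is at most $\W_*$.
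The merger need not occur during the observation.
For modulating waves with independent uniform phases the mean squares add, which gives the extension to a stochastic background.

\section{Information lost in the fit}
\label{app:loss}

Under (i), a perturbation of carrier $i$ is described at each time by the real and imaginary parts of $\delta b_c/\sqrt{P_c}$ in all channels.
These form a real vector function of $t$, and the noise-weighted norm is its $L^2$ norm.
A delay corresponds to $\sqrt{w_i(t)}\,\tau(t)\,\hat e(t)$, where $\hat e(t)$ is a unit vector that does not depend on $\tau$.

Let $w'=\min(w_i,w_0)$ and $\mu=\sqrt{w'/w_i}\le1$, with $\mu=1$ where $w_i=0$.
Multiplication by $\mu(t)$ cannot increase a norm, so
\begin{align}
Q_i[\tau]&\ge\min_{v\in V_i}\big\|\sqrt{w'}\,\tau\hat e-\mu v\big\|^2\notag\\
&=\int w'\tau^2\,\dd t-\sum_k\Big(\int\zeta_k\tau\,\dd t\Big)^2.
\end{align}
Here $\zeta_k=\sqrt{w'}\,\hat e\cdot v_k$, and the $v_k$ are an orthonormal basis of $\mu V_i$, which has at most $n$ elements.
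Adding the results for the cosine and the sine gives
\begin{align}
\I_i(f_m)\ge\int w'\,\dd t-\sum_k|\tilde\zeta_k(f_m)|^2\,,
\label{eq:pointwise}
\end{align}
where a tilde denotes the Fourier transform.
Each $\zeta_k$ is real and obeys $\int\zeta_k^2\,\dd t\le w_0$.
Parseval's theorem then gives $\int_0^\infty|\tilde\zeta_k|^2\,\dd f_m\le w_0/2$.
Averaging Eq.~\eqref{eq:pointwise} over the band proves Eq.~\eqref{eq:loss}.

\section{Bounds for an inspiraling population}
\label{app:chirp}

Equation~\eqref{eq:fu} and $\Omega\propto f^{2/3}$ imply
\begin{align}
\Omega(f(u))=\Omega(f_*)(f_mu)^{-1/4},\quad|\dd\ln f|=\tfrac38\,\dd\ln u\,.
\end{align}
The energy density of one carrier scales as $f^{10/3}$, so its weight in flat noise scales as $u^{-5/4}$.

\subsection{Upper bound}

Replace $S_n$ by $S_0$ in Eq.~\eqref{eq:upperint} and put $y=\omega_mu$.
The result is Eq.~\eqref{eq:upper} with
\begin{align}
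K=9(2\pi)^{1/4}\int_0^\infty y^{-5/4}(1-\cos y)\,\dd y\,.
\end{align}
Integration by parts turns the integral into
\begin{align}
4\int_0^\infty y^{-1/4}\sin y\,\dd y=4\,\Gamma(\tfrac34)\cos\frac\pi8\,.
\end{align}

\subsection{Sharpness of the constant}

Let $S_n=S_0$ for $u_1<u<U$, and take $f_mu_1\to0$, $f_mU\to\infty$, and $U/T\to0$.
Let the fit remove a fixed finite set of real powers of $u$ from the delay, including the constant.
For example, the merger time, merger phase, and chirp mass give $1$, $u^{3/8}$, and $u$ at leading order.
The next post-Newtonian coefficients give $u^{3/4}$, $u^{5/8}$, and $u^{1/2}$.

The sum defining $\I_i$ is unchanged by a shift of the time origin.
It is thus proportional to the sum of the squared distances of $\psi=\sin y$ and $\psi=1-\cos y$ from the span of these powers.
The distances use the measure $y^{-5/4}\dd y$ on an interval that grows to $(0,\infty)$.
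Each distance is at most the norm $\|\psi\|$ on $(0,\infty)$, which is finite.

Along any sequence of intervals, the best fits are therefore bounded in norm on $[1,2]$.
They lie in a finite-dimensional space, so a subsequence converges pointwise to a combination of powers $v$.
By Fatou's lemma, the lower limit of the distances is at least $\|\psi-v\|$, and in particular $v$ has finite norm.
A nonzero $v$ of finite norm would need all its exponents above $1/8$ for convergence at zero and below $1/8$ for convergence at infinity.
Hence $v=0$, the distances tend to $\|\psi\|$, and $\W/\W_*\to1$.

\subsection{Lower bound}

Keep only the binaries that merge in the final time $T-U$ of the observation, so that the range $u_1<u<U$ is fully observed.
On this range $w_i\ge c_iu^{-5/4}$, where the right side is the weight computed with $S_n=S_1$.
Put $u_0=u_1+n/2f_m$.
If $u_0\ge U$, Eq.~\eqref{eq:lower} is trivial.

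Otherwise apply Eq.~\eqref{eq:loss} with $\Delta f=f_m$ and $w_0=c_iu_0^{-5/4}$.
The interval $(u_1,u_0)$ contributes $nw_0/2f_m$, which cancels the subtracted term and leaves
\begin{align}
\langle\I_i\rangle_{\rm oct}\ge\int_{u_0}^Uc_iu^{-5/4}\,\dd u\,.
\end{align}
For a steady merger rate, the sum of these integrals is $T-U$ times the total weight, computed with $S_1$, of the binaries that have $u_0<u<U$ at one instant.
By the sum rule, that weight is
\begin{align}
&\frac{12H_0^2}{S_1}\int_{f(U)}^{f(u_0)}\Omega\,\dd\ln f\notag\\
&\quad=\frac{18H_0^2\,\Omega(f_*)}{S_1}\big[(f_mu_0)^{-1/4}-(f_mU)^{-1/4}\big]\,.
\end{align}
Multiplying by $(T-U)/T$ gives Eq.~\eqref{eq:lower}.

\end{document}
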